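\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\alph{enumi})}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CAR}{CAR}
\DeclareMathOperator{\re}{Re}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hev}{\Hil_{\mathrm{ev}}}
\newcommand{\Hodd}{\Hil_{\mathrm{odd}}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\bA}{\boldsymbol{\A}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bomcan}{\bom^{\mathrm{can}}_\beta}
\newcommand{\om}{\omega}
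\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title[KMS states on crossed products and single mode parities]{KMS states on $\Zl_2$-crossed products\\ and single mode parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of KMS states on $\Zl_2$-crossed products of CAR algebras, due to Correa da Silva, Gro\ss e and Lechner, is derived by an elementary argument. For commuting Bogoliubov dynamics and grading, there are two extremal KMS states if $e^{-|\beta H_\odd|}$ is trace class, and one otherwise.

The proof applies the ordinary KMS condition to one fermionic mode at a time. It needs neither modular theory nor the theory of twisted KMS functionals, and it also covers Hamiltonians with zero modes. Short proofs of the general characterizations by twisted functionals and by the twisted center are included separately.
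\end{abstract}

\maketitle

\section{Introduction}

A quantum system with a single equilibrium state can acquire several when its algebra of observables is enlarged. The smallest natural enlargement adjoins to a $C^*$-algebra $\A$ one conserved selfadjoint unitary $v$ which implements a symmetry $\gamma$ of order two. The result is the crossed product $\bA=\A\rtimes_\gamma\Zl_2$, and one would like to know in how many ways a KMS state of $\A$ extends to it.

This question was answered by Correa da Silva, Gro\ss e and Lechner \cite{CGL}. They parametrize the extensions by twisted KMS functionals, and these in turn by elements of a twisted center. Such functionals had earlier been linked to weak innerness of the twist by Buchholz and Longo \cite{BL}, and their boundedness on CAR algebras was investigated by Hillier \cite{Hillier}. For inner Bogoliubov automorphisms of hyperfinite factors we refer to Carey \cite{Carey}, and for crossed products by other finite groups to the thesis of Gro\ss e \cite{Grosse}.

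The analysis in \cite{CGL} culminates in a complete solution for $\A=\CAR(\Hil)$, with dynamics and grading induced by a one particle Hamiltonian $H$ and a commuting selfadjoint unitary $G$. Let $H_\odd$ be the part of $H$ in $\Hodd=\ker(G+1)$, and suppose that $\ker H=\{0\}$ and $\dim\Hodd=\infty$. By \cite[Theorem~3.6]{CGL}, the crossed product has two extremal KMS states at inverse temperature $\beta$ if
\begin{equation}\label{eq:Gibbs}
 \Tr_{\Hodd}\big(e^{-|\beta H_\odd|}\big)<\infty,
\end{equation}
and a unique KMS state otherwise. The two states are given by an explicit quasifree formula. The proof computes all $n$-point functions of a twisted functional, and then extracts spectral information by testing a domination inequality on products of arbitrarily many modes. Existence is obtained from a strong limit in the GNS representation and the modular theory of the twisted center.

\medskip

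Here we give a simpler proof of this theorem, which rests on two observations. First, if $H_\odd$ has essential spectrum, then a single approximate eigenvector shows that the supremum of $|\bom(xv)|$, for a KMS state $\bom$ and $x$ in the unit ball of a suitable subalgebra, is at most a proper fraction of itself (Proposition~\ref{prop:essential}). Second, if the spectrum is discrete, then $\gamma$ is implemented on an increasing sequence of subalgebras $\A_n$ by finite products $u_n\in\A_n$ of single mode parities. The factorization
\[
 \bom(xv)=\bom(xu_n)\,\bom(u_nv),\qquad x\in\A_n,
\]
confines the KMS states to a line segment, and the substitutions $v\mapsto\pm u_n$ produce its endpoints (Proposition~\ref{prop:discrete}).

Apart from basic facts, the only result we quote is the existence and uniqueness of the KMS state of the CAR algebra itself, which is also an input in \cite{CGL}. Wick's rule appears only after the classification is complete, to write the states in quasifree form. The argument is insensitive to $\ker H$ and $\dim\Hodd$. It therefore includes the tracial case and the case $\dim\Hodd<\infty$, which are treated separately in \cite{CGL}, and the case of general zero modes, which is left aside there.

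Several ingredients have predecessors. The unitaries $u_n$ and the limit functional they define are taken from the proof of \cite[Proposition~3.5]{CGL}, and a mode orthogonal to a given polynomial is used for $H=0$ in \cite[Proposition~3.4]{CGL}. The factorization lemma is folklore, in the spirit of the Gibbs condition of Araki and Ion \cite{AI}. The derivation of Wick's rule from the KMS condition goes back to Gaudin \cite{Gaudin} and is used in \cite[Proposition~3.3]{CGL}.

Section~\ref{sec:general} fixes the setting and proves the factorization lemma. For completeness, Section~\ref{sec:twisted} reproves the general characterizations \cite[Theorems~2.7 and~2.9]{CGL}; it is not needed afterwards. The classification is proved in Section~\ref{sec:CAR} and stated in full in Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains two examples.

\section{KMS states on general $\Zl_2$-crossed products}\label{sec:general}

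\subsection{Setting and conventions}

All $C^*$-algebras, subalgebras and homomorphisms are unital, scalar products are linear in the second entry, and $\beta\in\Rl\setminus\{0\}$ is fixed. Let $\alpha$ be a strongly continuous one-parameter automorphism group of a $C^*$-algebra $\B$, with entire analytic elements $\B_\alpha$. A state $\varphi$ is a \emph{KMS state} if
\begin{equation}\label{eq:KMS}
 \varphi(z\,\alpha_{i\beta}(b))=\varphi(bz),\qquad z\in\B,\ b\in\B_\alpha .
\end{equation}
It suffices to check this for $z,b$ in a dense $\alpha$-invariant ${}^*$-subalgebra of $\B_\alpha$ \cite[Section~5.3.1]{BR}. The KMS property is evidently preserved by convex combinations, by pointwise limits, and by composition with ${}^*$-homomorphisms that intertwine the dynamics.

Now let $\A$ carry a dynamics $\alpha$ and an automorphism $\gamma$ which commutes with $\alpha$ and satisfies $\gamma^2=\mathrm{id}$. Each element of $\bA=\A\rtimes_\gamma\Zl_2$ has a unique expression $x+yv$ with $x,y\in\A$, where
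\[
 v=v^*=v^{-1},\qquad vxv=\gamma(x),\qquad \|x\|,\|y\|\leq\|x+yv\|.
\]
The dynamics is extended to $\bA$ by $\alpha_t(v)=v$.

\subsection{Factorization over subsystems}

A subsystem with only one KMS state cannot be correlated with its relative commutant.

\begin{lemma}\label{lem:factor}
Let $\varphi$ be a KMS state of $(\B,\alpha)$, and let $\CC\subset\B$ be an $\alpha$-invariant $C^*$-subalgebra with a unique KMS state. If $y\in\B$ commutes with $\CC$, then
\[
 \varphi(xy)=\varphi(x)\varphi(y),\qquad x\in\CC.
\]
\end{lemma}

\begin{proof}
The relative commutant is a $C^*$-algebra, so we may assume $y\geq0$. Then $\psi(x):=\varphi(xy)$ is positive on $\CC$, and for $b\in\CC_\alpha$,
\[
 \psi(x\alpha_{i\beta}(b))=\varphi(xy\,\alpha_{i\beta}(b))=\varphi(bxy)=\psi(bx).
\]
By uniqueness, $\psi=\psi(1)\,\varphi|_\CC$.
\end{proof}

\subsection{Relation to twisted functionals and the twisted center}\label{sec:twisted}

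A linear functional $\rho$ on $\A$ is a \emph{twisted KMS functional} if
\begin{equation}\label{eq:twisted}
 \rho(x\alpha_{i\beta}(b))=\rho(b\gamma(x)),\qquad x,b\in\A_\alpha .
\end{equation}
It is \emph{dominated} by a state $\om$ if $|\rho(x^*y)|^2\leq\om(x^*x)\om(y^*y)$ for all $x,y\in\A$, and is then bounded. For a $\gamma$-invariant KMS state $\om$, let $\mathcal F_\beta(\om)$ be the set of hermitian twisted KMS functionals dominated by $\om$. Let $(\pi,\Om)$ be the GNS data of $\om$, let $J,\Delta$ be the modular objects of $\M=\pi(\A)''$ and $\Om$, and define the selfadjoint unitary $V$ by $V\pi(x)\Om=\pi(\gamma(x))\Om$. The \emph{twisted center} is $\mathcal Z(\M,V)=\{R\in\M: JR^*J=RV\}$.

The proof of the next theorem follows the route of \cite{CGL} with two shortcuts. The KMS condition is tested on generators only, and the twisted condition is evaluated by means of the untwisted one.

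\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item The KMS states of $\bA$ are exactly the functionals $\bom(x+yv)=\om(x)+\rho(y)$, where $\om$ is a $\gamma$-invariant KMS state of $\A$ and $\rho\in\mathcal F_\beta(\om)$.
\item The map $R\mapsto\langle\Om,\pi(\,\cdot\,)R\Om\rangle$ is an affine bijection from the selfadjoint contractions in $\mathcal Z(\M,V)$ onto $\mathcal F_\beta(\om)$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $\bom$ be a bounded functional with components $\om,\rho$, where $\om$ is a state. The analytic elements $b$ for which $\bom$ satisfies \eqref{eq:KMS} for all $z$ form an algebra, so it suffices to consider $b=v$ and $b\in\A_\alpha$. The first choice says that $\om$ and $\rho$ are $\gamma$-invariant. Given this, the second says that $\om$ is KMS and that $\rho$ satisfies \eqref{eq:twisted}. The invariance of $\rho$ is itself the case $b=1$ of \eqref{eq:twisted}. Finally, for $\gamma$-invariant $\om,\rho$,
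\[
 \bom\big((x+yv)^*(x+yv)\big)=\om(x^*x)+\om(y^*y)+\rho(x^*y)+\rho(y^*x).
\]
Replacing $y$ by its complex multiples, we see that this is always nonnegative if and only if $\rho$ is hermitian and dominated by $\om$.

b) We suppress $\pi$ and extend $\om$ to $\M$ as a vector state. The formula $\rho(x^*y)=\langle x\Om,R'y\Om\rangle$ identifies hermitian functionals dominated by $\om$ with selfadjoint contractions $R'\in\M'$, and hence with selfadjoint contractions $R=JR'J\in\M$. We show that \eqref{eq:twisted} is equivalent to $R'=RV$.

Either condition implies $R\Om=R'\Om$. For the second this is clear. The first, with $x=1$, gives $\langle R'\Om,(\Delta-1)b\Om\rangle=0$ for $b\in\A_\alpha$. As $\A_\alpha\Om$ is a core for $\Delta$, the vector $R'\Om$ is fixed by $\Delta$, and so $R\Om=J\Delta^{-1/2}R'\Om=R'^*\Om=R'\Om$.

We may thus assume $\rho(x)=\om(Rx)=\om(xR)$. By weak continuity, $\om$ satisfies \eqref{eq:KMS} for $z\in\M$, and the two sides of \eqref{eq:twisted} become
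\[
 \om(Rx\alpha_{i\beta}(b))=\langle b^*\Om,Rx\Om\rangle
 \qquad\text{and}\qquad
 \rho(b\gamma(x))=\langle b^*\Om,R'Vx\Om\rangle .
\]
They agree for all $x,b\in\A_\alpha$ exactly when $R=R'V$.
\end{proof}

\section{KMS states on crossed products of CAR algebras}\label{sec:CAR}

\subsection{Bogoliubov dynamics and single modes}

Let $\Hil$ be any complex Hilbert space and $\A=\CAR(\Hil)$. The generators $a(f)$ are antilinear in $f\in\Hil$ and satisfy
\[
 \{a(f),a^*(g)\}=\langle f,g\rangle,\qquad \{a(f),a(g)\}=0,\qquad \|a(f)\|=\|f\|.
\]
Let $H$ be selfadjoint, let $G$ be a selfadjoint unitary commuting with all $e^{itH}$, and put
\[
 \alpha_t(a(f))=a(e^{itH}f),\qquad \gamma(a(f))=a(Gf).
\]
We write $\Hev$ and $\Hodd$ for the eigenspaces of $G$ with eigenvalues $+1$ and $-1$, and abbreviate $h=\beta H$, $h_\odd=\beta H_\odd$. If $f$ has bounded spectral support for $h$, then $a^*(f)$ and $a(f)$ are entire analytic, with
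\begin{equation}\label{eq:analytic}
 \alpha_{i\beta}(a^*(f))=a^*(e^{-h}f),\qquad \alpha_{i\beta}(a(f))=a(e^{h}f).
\end{equation}

We use the following classical fact \cite{BR,DG}: \emph{for every complex Hilbert space $\Hil$ and every selfadjoint $H$ on it, $(\CAR(\Hil),\alpha)$ has exactly one KMS state $\om_\beta$.} In particular, Lemma~\ref{lem:factor} applies to $\CC=\CAR(\mathcal K)$ for each closed subspace $\mathcal K$ invariant under all $e^{itH}$. By uniqueness, $\om_\beta$ is invariant under $\gamma$ and under $a(f)\mapsto-a(f)$, so it vanishes on monomials of odd degree.

Every KMS state of $\bA$ restricts to $\om_\beta$, and we have to find its values on $\A v$. One KMS state is always available, the canonical extension
\[
 \bomcan(x+yv):=\om_\beta(x).
\]
Indeed, its value on $(x+yv)(x'+y'v)$ is $\om_\beta(xx')+\om_\beta(y\gamma(y'))$, so it inherits positivity and \eqref{eq:KMS} from the $\gamma$-invariant state $\om_\beta$.

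For a unit vector $f$, the elements $a(f)a^*(f)$ and $a^*(f)a(f)$ are complementary projections. Their difference
\[
 p(f):=a(f)a^*(f)-a^*(f)a(f)
\]
is the \emph{parity of the mode} $f$. It is a selfadjoint unitary which anticommutes with $a(f)$ and commutes with $a(g)$ for $g\perp f$.

\subsection{Classification of the KMS states}

A real number belongs to the essential spectrum of $h_\odd$ if each of its neighborhoods has an infinite-dimensional spectral subspace. We first treat the case in which such a number exists.

\begin{proposition}\label{prop:essential}
If $h_\odd$ has nonempty essential spectrum, then $\bomcan$ is the only KMS state of $\bA$.
\end{proposition}

\begin{proof}
Let $\bom$ be a KMS state, $\la$ a point of the essential spectrum, and $q=e^{-\la}$. Let $\CP$ be the algebra of even polynomials in $a(g),a^*(g)$ with $g\in\Hodd$, and set
\[
 M:=\sup\{|\bom(xv)| : x\in\CP,\ \|x\|\leq1\}\leq1 .
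\]
Fix $x\in\CP$ with $\|x\|\leq1$, and $\eps>0$. The spectral subspace of $h_\odd$ for a small interval around $\la$ contains a unit vector $f$ which is orthogonal to the finitely many vectors occurring in $x$ and satisfies $\|e^{-h}f-qf\|\leq\eps$. Write $a=a(f)$. Since $a^*$ anticommutes with $xv$, the KMS condition gives
\[
 -\bom(xv\,a^*a)=\bom(a^*\,xv\,a)=\bom\big(xv\,a\,a^*(e^{-h}f)\big).
\]
Hence $|\bom(xv\,(a^*a+q\,aa^*))|\leq\eps$. Now $2(a^*a+q\,aa^*)=(1+q)-(1-q)p(f)$. Moreover $p(f)$ commutes with $v$, and $xp(f)$ is again in the unit ball of $\CP$. Therefore
\[
 (1+q)\,|\bom(xv)|\leq|1-q|\,M+2\eps .
\]
As $x$ and $\eps$ were arbitrary, $(1+q)M\leq|1-q|M$. Since $q>0$, this forces $M=0$.

Up to a sign, every monomial in the generators over $\Hev\cup\Hodd$ has the form $yx$, with $y\in\CAR(\Hev)$ and $x$ a monomial over $\Hodd$. If $x$ has even degree, then $xv$ commutes with $\CAR(\Hev)$, and Lemma~\ref{lem:factor} gives $\bom(yxv)=\bom(y)\bom(xv)=0$. If $x$ has odd degree, then \eqref{eq:KMS} with $b=v$ gives $\bom(yxv)=\bom(vyx)=-\bom(yxv)$. Thus $\bom$ vanishes on $\A v$.
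\end{proof}

Suppose now that the essential spectrum is empty. Then bounded intervals have finite-dimensional spectral subspaces, so $\Hodd$ has a finite or countable orthonormal basis $(e_k)$ with $he_k=\la_ke_k$. For $a=a(e_k)$, the KMS condition reads $\om_\beta(a^*a)=e^{-\la_k}\om_\beta(aa^*)$, whence $\om_\beta(p(e_k))=\tanh(\la_k/2)$. Let $p_k=p(e_k)$ if $\la_k\geq0$ and $p_k=-p(e_k)$ otherwise, and define
\[
 t_k:=\om_\beta(p_k)=\tanh\frac{|\la_k|}{2},\qquad u_n:=p_1\cdots p_n,
\]
\[
 \A_n:=\CAR\big(\Hev\oplus\operatorname{span}\{e_1,\dots,e_n\}\big).
\]
If $d=\dim\Hodd$ is finite, we put $p_k=1$, $t_k=1$ and $\A_k=\A$ for $k>d$. The algebras $\A_n$ increase and have dense union. Each $u_n$ is a selfadjoint unitary in $\A_n$, fixed by $\alpha$ and $\gamma$, and
\begin{equation}\label{eq:inner}
 u_nxu_n=\gamma(x),\qquad x\in\A_n .
\end{equation}

\begin{proposition}\label{prop:discrete}
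Suppose that $h_\odd$ has empty essential spectrum.
\begin{enumerate}
\item The limit $\rho_\beta(x):=\lim_n\om_\beta(xu_n)$ exists for all $x\in\A$, and $\rho_\beta\neq0$ if and only if \eqref{eq:Gibbs} holds.
\item The KMS states of $\bA$ are exactly the functionals
\[
 \bom^s_\beta(x+yv):=\om_\beta(x)+s\,\rho_\beta(y),\qquad s\in[-1,1].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
a) Since $p_{m+1}$ commutes with $\A_m$, Lemma~\ref{lem:factor} gives $\om_\beta(xu_{m+1})=t_{m+1}\om_\beta(xu_m)$ for $x\in\A_m$. So the limit exists on each $\A_n$, where
\begin{equation}\label{eq:rho}
 \rho_\beta(x)=\om_\beta(xu_n)\prod_{k>n}t_k,\qquad x\in\A_n .
\end{equation}
The functionals $\om_\beta(\,\cdot\,u_n)$ have norm at most one, so the limit exists on all of $\A$ and is bounded. If all the tail products in \eqref{eq:rho} vanish, then $\rho_\beta=0$. Otherwise $\rho_\beta(u_n)\neq0$ for some $n$. Some tail product is nonzero if and only if $\sum_k(1-t_k)<\infty$. This is \eqref{eq:Gibbs}, because $e^{-|\la_k|}\leq1-t_k\leq2e^{-|\la_k|}$.

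b) Let $\bom$ be a KMS state. By \eqref{eq:inner}, the selfadjoint unitary $u_nv$ commutes with $\A_n$, so Lemma~\ref{lem:factor} yields
\[
 \bom(xv)=\bom(xu_n\cdot u_nv)=\om_\beta(xu_n)\,\bom(u_nv),\qquad x\in\A_n .
\]
Along a subsequence, $\bom(u_nv)$ converges to some $s\in[-1,1]$. Thus $\bom(xv)=s\rho_\beta(x)$ on $\bigcup_n\A_n$, and $\bom=\bom^s_\beta$ by continuity.

For the converse it suffices, by convexity, to consider $s=\pm1$. Let $\bA_n=\A_n+\A_nv$. For $m\geq n$, equation \eqref{eq:inner} shows that
\[
 \bA_n\to\A,\qquad x+yv\mapsto x\pm yu_m,
\]
is a ${}^*$-homomorphism, and it intertwines the dynamics. Its composition with $\om_\beta$ is therefore a KMS state of $\bA_n$. So is the pointwise limit for $m\to\infty$, which is the restriction of $\bom^{\pm1}_\beta$. Since $\bom^{\pm1}_\beta$ is bounded and $\bigcup_n(\bA_n)_\alpha$ is a dense invariant ${}^*$-subalgebra of $\bA$, it is a KMS state of $\bA$.
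\end{proof}

\subsection{Quasifree form of the extremal states}

All KMS states are now known. It remains to express $\rho_\beta$ as in \cite{CGL}. Let $\Phi(f)=a^*(f)+a(f)$. For a bounded operator $T=-T^*$, the quasifree functional $\mu_T$ on polynomials in these fields has $\mu_T(1)=1$ and vanishes in odd degree. In even degree it is the signed sum over pairings with two-point function
\[
 w_T(g,f)=\re\langle g,f\rangle+i\re\langle g,Tf\rangle .
\]
Sorting the pairings by the partner of the last index, and writing $\Phi_j=\Phi(f_j)$, this rule is equivalent to the recursion
\begin{equation}\label{eq:Wick}
 \mu_T(\Phi_1\cdots\Phi_{2n})=\sum_{j=1}^{2n-1}(-1)^{j+1}w_T(f_j,f_{2n})\,\mu_T(\Phi_1\cdots\widehat{\Phi_j}\cdots\Phi_{2n-1}),
\end{equation}
where the hat marks an omitted factor.

\begin{lemma}\label{lem:Wick}
Assume \eqref{eq:Gibbs} and $\ker H_\odd=\{0\}$. Then $\rho_\beta=c_{\beta H}\,\mu_{T^G_\beta}$ on polynomials, where
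\begin{equation}\label{eq:cT}
 c_{\beta H}=\prod_{\la\in\sigma(H_\odd)}\frac{1-e^{-|\beta\la|}}{1+e^{-|\beta\la|}}>0,
 \qquad
 T^G_\beta=i\,\frac{1-Ge^{\beta H}}{1+Ge^{\beta H}},
\end{equation}
and eigenvalues are repeated according to multiplicity.
\end{lemma}

\begin{proof}
All $t_k$ are positive and $\sum_k(1-t_k)<\infty$, so $\rho_\beta(1)=\prod_kt_k=c_{\beta H}>0$. As the $u_n$ are even, $\rho_\beta$ vanishes in odd degree. We have to verify \eqref{eq:Wick} for $\rho_\beta$.

The $\la_k$ stay away from zero, so $L=(1+Ge^{-h})^{-1}$ is bounded and selfadjoint. It satisfies $1-L=(1+Ge^{h})^{-1}$ and $T^G_\beta=i(1-2L)$. Put $b_f=a^*(Lf)+a((1-L)f)$. If $f$ has bounded spectral support, then $b_f+\gamma(\alpha_{i\beta}(b_f))=\Phi(f)$ by \eqref{eq:analytic}. The KMS condition for $\bom^{1}_\beta$, with $z=xv$, says that $\rho_\beta(x\gamma(\alpha_{i\beta}(b_f)))=\rho_\beta(b_fx)$. Hence
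\[
 \rho_\beta(x\Phi(f))=\rho_\beta(\{x,b_f\}),\qquad x\in\A,
\]
and this extends to all $f\in\Hil$ by continuity. Take $x=\Phi_1\cdots\Phi_{2n-1}$ and $f=f_{2n}$. Expanding the anticommutator by means of
\[
 \{\Phi(g),b_f\}=\langle g,Lf\rangle+\langle(1-L)f,g\rangle=w_{T^G_\beta}(g,f)
\]
gives \eqref{eq:Wick}.
\end{proof}

We arrive at \cite[Theorem~3.6]{CGL}, with no restriction on $\dim\Hodd$ and, in parts a) and b), none on $\ker H$.

\begin{theorem}\label{thm:main}
Let $H$ be a selfadjoint operator on $\Hil$, let $G$ be a selfadjoint unitary commuting with all $e^{itH}$, and let $\beta\neq0$.
\begin{enumerate}
\item If $\Tr_{\Hodd}(e^{-|\beta H_\odd|})=\infty$, then $\bomcan$ is the unique KMS state of $\CAR(\Hil)\rtimes_\gamma\Zl_2$ at inverse temperature $\beta$.
\item If the trace is finite, then the KMS states form a line segment with the two distinct extreme points
\[
 \bom^\pm_\beta(x+yv)=\om_\beta(x)\pm\rho_\beta(y).
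\]
\item If the trace is finite and $\ker H_\odd=\{0\}$, then $\mu_{T^G_\beta}$ extends continuously to $\CAR(\Hil)$, and with the notation \eqref{eq:cT},
\[
 \bom^\pm_\beta(x+yv)=\om_\beta(x)\pm c_{\beta H}\,\mu_{T^G_\beta}(y).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $h_\odd$ has nonempty essential spectrum, the trace is infinite and Proposition~\ref{prop:essential} applies. Otherwise a) and b) follow from Proposition~\ref{prop:discrete}. Part c) is Lemma~\ref{lem:Wick}.
\end{proof}

\section{Examples from quantum field theory}\label{sec:examples}

The extended field algebra of the Ising QFT is identified in \cite[Theorem~4.1]{CGL} with the crossed product for $\Hil=L^2(\Rl,d\theta)$ and $G=-1$, where $H$ is multiplication by $m\cosh\theta$, $m>0$. The essential spectrum of $H$ is $[m,\infty)$. Uniqueness of the KMS state at every $\beta\neq0$ thus follows from Proposition~\ref{prop:essential} alone.

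For an example with a zero mode, consider a chiral fermion on a circle with periodic boundary conditions. Here $\Hil=\ell^2(\Zl)$, $(Hf)(j)=jf(j)$ and $G=-1$. Condition \eqref{eq:Gibbs} holds for all $\beta\neq0$, so there are two extremal KMS states. If the zero mode is listed as $e_1$, then $t_1=0$, and \eqref{eq:rho} gives
\[
 \bom^\pm_\beta(v)=0,\qquad \bom^\pm_\beta(p_1v)=\pm\prod_{j=1}^\infty\tanh^2\frac{|\beta|j}{2}\neq0 .
\]
The two states agree on the total parity $v$ and are distinguished by the parity $p_1v$ of the nonzero modes. Since $\rho_\beta(1)=0$ but $\rho_\beta\neq0$, the functional $\rho_\beta$ is not a multiple of a quasifree one. The assumption on the kernel in Theorem~\ref{thm:main}~c) therefore cannot be dropped.

\end{document}
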